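\documentclass[aps,pra,onecolumn,noshowpacs]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\begin{document}

\title{Exact statistics and topological transitions of geometric phases from self-closing quantum trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A qubit monitored along a rotating axis acquires a geometric phase on every quantum trajectory that returns to its initial state. The phase of the most likely such trajectory has been found numerically to undergo a topological transition, which Gaussian fluctuations displace and which was expected to become a crossover upon averaging. Here, we solve the equatorial dynamics exactly, for any measurement strength and any number $W$ of turns of the axis. We prove that the most likely self-closing trajectory undergoes exactly $W$ transitions. We then sum the fluctuations to all orders in every winding sector, and show that the phase factor averaged over all self-closing trajectories retains at least $W$ sharp transitions, marked by an integer invariant. Moreover, a sharp transition persists over the whole Bloch sphere when closure is imposed with any finite resolution. For a single turn of duration $T$, spectral sum rules place a transition of the full ensemble at a measurement time $\tau$ with $1/8\pi<\tau/T<1/6\pi$.
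\end{abstract}

\maketitle

\section{Introduction}

A quantum state carried around a closed loop picks up a phase that is fixed by the loop alone~\cite{Berry}. Neither adiabaticity nor unitarity is essential~\cite{AA,SB}, so a geometric phase can be assigned to each stochastic trajectory of a continuously monitored system~\cite{Jacobs,Viotti}. When the measured observable is rotated cyclically and the loop is closed by a final projection, this phase displays a topological transition in the measurement strength, both for a post-selected readout and after averaging over readouts~\cite{Gebhart,Snizhko}. The transition has been observed with superconducting circuits and with light~\cite{Wang,Ferrer}, and several transitions appear for a post-selected readout when the axis makes several turns~\cite{Puentes}.

Trajectories that close by themselves, with no final projection, were studied by Shea and Romito~\cite{SR} using the Chantasri--Dressel--Jordan (CDJ) action~\cite{CDJ}. Comparing numerical extremals, they found that the most likely self-closing trajectory changes its winding number at $\tau/T\approx0.11$, where $\tau$ is the measurement time and $T$ the duration of a single turn. Gaussian fluctuations about two of the extremals moved the estimate to $\tau/T\approx0.045$, in line with their simulations, and they anticipated a crossover for the averaged phase. A shift of this size indicates that fluctuations are not small. This leaves open what the full distribution of closed phases is, and whether it has a topological transition of its own.

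Here we answer both questions for an axis making $W\geq1$ turns, starting from the equator, which sets the critical strength in Ref.~\cite{SR}. We first find the global minimum of the action in each winding sector and prove that there are exactly $W$ transitions of the optimal phase. We then obtain the exact weight of each sector from one Schr\"odinger operator. The generating function of these weights has only real negative zeros, and it follows that the averaged phase factor has at least $W$ sharp transitions. We extend the topological distinction to all latitudes at finite resolution. Finally, we bound the critical strength for $W=1$ without numerical integration or simulation.

Several ingredients are known. The equatorial dynamics is that of a monitored Rabi-driven qubit. Its extremal paths, including paths of different winding, were described in Refs.~\cite{CDJ,Lewalle}. Its diffusion equation, its one-way jumps and their strong-measurement statistics were analysed in Ref.~\cite{BBT}. We use classical results on passage times~\cite{Kent} and total positivity~\cite{KM,AESW}. Transitions caused by negative zeros of a generating function reaching the unit circle are familiar from the counting statistics of free fermions~\cite{AI}.

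\section{Closed Geometric Phases under Rotating Gaussian Measurements}

\subsection{Measurement protocol}

We adopt the protocol of Ref.~\cite{SR}, which is the case $W=1$ of the following. The observable $A=\bm n(t)\cdot\bm\sigma$ is monitored for $0\le t\le T$. The axis $\bm n$ has polar angle $\Theta$ and azimuth $\Phi=\omega t$, with $\omega=2\pi W/T$. In the continuum limit, Gaussian measurements give the It\^o equation~\cite{Jacobs}
\begin{equation}\label{eq:sse}
d|\psi\rangle=\Big[-\frac{(A-a)^2}{8\tau}\,dt+\frac{A-a}{2\sqrt\tau}\,dB\Big]|\psi\rangle ,\qquad r\,dt=a\,dt+\sqrt\tau\,dB ,
\end{equation}
where $a=\langle\psi|A|\psi\rangle$, $r$ is the readout and $B$ is a Wiener process. The evolution is a parallel transport, so the geometric phase is $\chi=\arg\langle\psi(0)|\psi(T)\rangle$. We write
\begin{equation}
\eps=\omega\tau=2\pi W\tau/T,\qquad \eta=1/\eps .
\end{equation}
As in Ref.~\cite{SR}, the qubit is prepared at the Bloch angles $\theta_e\in[0,\pi]$ and $\phi_e$ given by $\tan\theta_e=\tan\Theta/\sqrt{1+\eps^2}$ and $\phi_e=-\arctan\eps$.

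\subsection{Corotating coordinate and winding sectors}

For $\Theta=\pi/2$ the state stays on the equator. Its lag behind the axis, $x=\Phi-\phi\in\mathbb R$, obeys
\begin{equation}\label{eq:sde}
dx=\Big(\omega-\frac{\sin x\cos x}{2\tau}\Big)dt-\frac{\sin x}{\sqrt\tau}\,dB,\qquad x(0)=x_0=\arctan\eps .
\end{equation}
At multiples of $\pi$ the noise vanishes and the drift is positive, so these points are crossed upwards only~\cite{BBT}. For the same reason H\"ormander's condition holds, and $x(T)$ has a smooth density~\cite{Hormander}. We denote its value at $x_0+k\pi$ by $P_k$, up to a $k$-independent factor. It vanishes for $k<0$.

The self-closing trajectories are those with $k$ even. They wind $n=W-k/2$ times around the equator and carry the phase $\chi=-\pi n$. The distribution of $n$ is therefore proportional to $P_{2(W-n)}$, and we use $\langle\cdot\rangle$ for averages over it. Odd values of $k$ will serve as auxiliary quantities.

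\section{Topological Transitions of the Optimal Closed Phase}\label{sec:opt}

\subsection{Global minimum of the action}

In the CDJ formalism a square-integrable record has weight $e^{-S}$, with $S=\int(r^2-2r\cos x+1)\,dt/2\tau$, and drives the lag as $\dot x=\omega-(r/\tau)\sin x$~\cite{CDJ,SR}. In this section we measure time in units of $1/\omega$ and set $m=r/\eps$, so that
\begin{equation}
\frac S\eps=\int_0^{2\pi W}\Big(\frac{m^2}2-\eta m\cos x+\frac{\eta^2}2\Big)dt,\qquad \dot x=1-m\sin x .
\end{equation}
We minimise $S$ by completing the square with a solution of the Hamilton--Jacobi equation. For $E\ge0$ define
\begin{equation}
v(x)=\sqrt{(\cos x-\eta\sin x)^2+E\sin^2x},\qquad \Pi(x)=\frac{v(x)-1+\eta\sin x\cos x}{\sin^2x}.
\end{equation}
The function $\Pi$ is continuous and $\pi$-periodic. It satisfies $(\eta\cos x-\Pi\sin x)^2=\eta^2-1+E-2\Pi$, and hence
\begin{equation}\label{eq:square}
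\frac{m^2}2-\eta m\cos x+\frac{\eta^2}2=\frac{1-E}2+\Pi\dot x+\frac12(m-\eta\cos x+\Pi\sin x)^2 .
\end{equation}
Every path from $x_0$ to $x_0+k\pi$ thus has $S/\eps\ge\pi W(1-E)+kj$, where, with $u=\ln\tan(x/2)$,
\begin{equation}\label{eq:j}
j(\eta,E)=\int_0^\pi\Pi\,dx=\int_{-\infty}^\infty\Big[\sqrt{(\eta+\sinh u)^2+E}-\cosh u-\eta\tanh u\Big]du .
\end{equation}
The square in Eq.~\eqref{eq:square} vanishes for $m=\eta\cos x-\Pi\sin x$, which gives $\dot x=v(x)$. For $k=0$ the constant path $x=x_0$ solves this equation with $E=0$. For $k>0$ the boundary conditions are met at the unique $E=E_k$ with $k\int_0^\pi dx/v=2\pi W$, that is $k\,\partial_Ej=\pi W$. The bound is attained in both cases, so the global minimum in sector $k$ is
\begin{equation}\label{eq:Sk}
S_k=\eps(\pi W+\Delta_k),\qquad \Delta_k=\max_{E\ge0}\,[\,kj(\eta,E)-\pi WE\,].
\end{equation}

\subsection{Number of transitions}

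Treating $k$ as a real variable, we have $\partial_k\Delta_k=j(\eta,E_k)$. Since $\partial_Ej>0$ and $\partial_E^2j<0$, both $E_k$ and $j(\eta,E_k)$ increase with $k$, so $\Delta_k$ is strictly convex in $k$. Differentiating $k\,\partial_Ej=\pi W$ at fixed $k$ gives
\begin{equation}\label{eq:mono}
\frac{d}{d\eta}\,j(\eta,E_k)=-\frac{(\partial_Ej)^2}{\partial_E^2j}\;\partial_E\Big(\frac{\partial_\eta j}{\partial_Ej}\Big).
\end{equation}
To find the sign, put $y=\eta+\sinh u$ and $d_\pm=\sqrt{1+(y\mp\eta)^2}$ in Eq.~\eqref{eq:j}:
\begin{equation}
\partial_Ej=\frac12\int_0^\infty\Big(\frac1{d_+}+\frac1{d_-}\Big)\frac{dy}{\sqrt{y^2+E}},\qquad
\partial_\eta j=\int_0^\infty\Big(\frac1{d_+}-\frac1{d_-}\Big)\frac{y\,dy}{\sqrt{y^2+E}} .
\end{equation}
The ratio $\partial_\eta j/\partial_Ej$ is twice the mean of $N(y)=4\eta y^2/(d_++d_-)^2$ under the positive weight in the first integral. The function $N$ increases with $y$, because $(d_++d_-)/y$ extends to an even, strictly convex function of $1/y$. The $E$-derivative of the mean is the covariance of $N$ with $-1/[2(y^2+E)]$, which also increases with $y$. Hence Eq.~\eqref{eq:mono} is positive for $\eta>0$.

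It follows that $\Delta_{k+2}-\Delta_k=\int_k^{k+2}j(\eta,E_{k'})\,dk'$ increases strictly with $\eta$. At $\eta=0$ we have $E_{2W}=1$ and $j(0,1)=0$, so this difference is negative for $k\le2W-2$ and positive for $k\ge2W$. At the other end,
\begin{equation}\label{eq:j0}
j(\eta,0)=2\big[\eta\arsinh\eta-\sqrt{1+\eta^2}\,\big]
\end{equation}
is non-negative for $\eps\le\eps_*$. Here $\eps_*=0.66274\ldots$ is the Laplace limit constant, the root of $\arsinh(1/\eps)=\sqrt{1+\eps^2}$. All the differences are positive in that range. Thus each of $k=0,2,\dots,2W-2$ gives exactly one zero, and convexity orders these zeros.

\emph{There are exactly $W$ critical values $\eps_*<\eps_1<\dots<\eps_W$. The most likely self-closing trajectory on the equator has $n=W$ below $\eps_1$, loses one unit of winding at each critical value, and has $n=0$ above $\eps_W$.}

As $W\to\infty$, $\Delta_2$ decreases to $2j(\eta,0)$, so $\eps_1\to\eps_*$. For $W=1$ the single transition is the solution of $\int_0^\pi dx/v=\pi$ and $2j=\pi E$. It obeys $\tau_c/T>\eps_*/2\pi>0.1054$, consistent with the numerical value $0.11$ of Ref.~\cite{SR}.

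\section{Fluctuations to All Orders}\label{sec:exact}

\subsection{Exact weights of the winding sectors}

We now return to Eq.~\eqref{eq:sde} and measure time in units of $2\tau$, so that the protocol lasts $L=T/2\tau=\pi W/\eps$. On $0<x<\pi$ the generator is
\begin{equation}
\cL=\sin^2x\,\partial_x^2+(2\eps-\sin x\cos x)\,\partial_x=h^{-2}\partial_u\,h^2\partial_u,\qquad h=e^{\eps\sinh u}\cosh u .
\end{equation}
The diffusion stopped at $x=\pi$ is therefore governed by the Schr\"odinger operator
\begin{equation}\label{eq:H}
H=-h\cL h^{-1}=-\partial_u^2+\big(\eps\sinh u+\tfrac32\big)^2+\eps^2-\tfrac54 .
\end{equation}
Its eigenvalues $\kappa_0<\kappa_1<\dots$ are positive, because $\cL$ is non-positive and $h$ is not normalisable. Let $\psi_l$ be the normalised eigenfunctions evaluated at the initial point $u_0=-\arsinh\eta$. The density, with respect to $u$, for being back at $x_0$ without having reached $\pi$ and its Laplace transform are
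\begin{equation}
p(t)=\sum_l\psi_l^2e^{-\kappa_lt},\qquad G(\lambda)=\sum_l\frac{\psi_l^2}{\lambda+\kappa_l}.
\end{equation}

Next, let $f(t)$ be the density of the passage time from $x=0$ to $x=\pi$. The bounded solution of $\cL F=\lambda F$ with $F=1$ at $x=0$ is the Volterra series $F=\sum_N\lambda^N\cI^N1$, where
\begin{equation}
(\cI F)(u)=\int_{-\infty}^udu'\,h(u')^{-2}\int_{-\infty}^{u'}du''\,h(u'')^2F(u'').
\end{equation}
Since $e^{-\lambda t}F(x(t))$ is a martingale, the Laplace transform of $f$ is $1/D(\lambda)$, where $D$ is the value of $F$ at $x=\pi$. Now $H^{-1}$ has the kernel $h(u)h(u')\,\Omega(\max\{u,u'\})$ with $\Omega(u)=\int_u^\infty h^{-2}$. For $u_1<\dots<u_N$, the $N\times N$ determinant of this kernel is
\[
\Omega(u_N)\prod_{c\le N}h(u_c)^2\prod_{c<N}[\Omega(u_c)-\Omega(u_{c+1})],
\]
and its integral over ordered points is $(\cI^N1)(\infty)$. The Volterra series is thus the Fredholm series,
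\begin{equation}\label{eq:D}
D(\lambda)=\det(1+\lambda H^{-1})=\prod_l(1+\lambda/\kappa_l),
\end{equation}
which converges because the trace in Eq.~\eqref{eq:trace} below is finite. The passage time is a sum of independent exponential times of rates $\kappa_l$, as in Ref.~\cite{Kent}. In particular, all convolution powers $f^{*k}$ are log-concave.

A trajectory ending at $x_0+k\pi$ reaches that point a first time, and is then found there at the final time without having reached $(k+1)\pi$. By $\pi$-periodicity and the strong Markov property, each advance by $\pi$ takes an independent time of density $f$. Hence, \emph{for every measurement strength and every sector,}
\begin{equation}\label{eq:Pk}
P_k=(f^{*k}*p)(L)=\int_{-i\infty}^{i\infty}\frac{d\lambda}{2\pi i}\,e^{\lambda L}\,\frac{G(\lambda)}{D(\lambda)^k}.
\end{equation}
Each $P_k$ is positive and continuous in $\eps$. The bound $f^{*k}(t)\le\kappa_0^kt^{k-1}/(k-1)!$ shows that
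\begin{equation}
Q(z)=\sum_{k\ge0}P_kz^k
\end{equation}
is entire in $z$ and continuous in $\eps$.

To extract bounds from Eq.~\eqref{eq:Pk}, we separate the lowest level. With $\delta_l=\kappa_l-\kappa_0$, define
\begin{equation}
\gamma=\kappa_0\prod_{l\ge1}\frac{\kappa_l}{\delta_l},\qquad \mu=\sum_{l\ge1}\frac1{\delta_l},\qquad \mu_2=\sum_{l\ge1}\frac1{\delta_l^2},\qquad b=\sum_{l\ge1}\frac{\psi_l^2}{\delta_l\psi_0^2}.
\end{equation}
Let $R_k$ be a sum of independent exponential times in which each rate $\delta_l$, $l\ge1$, appears $k$ times. It has mean $k\mu$ and variance $k\mu_2$. Shifting $\lambda\to\lambda-\kappa_0$ in Eq.~\eqref{eq:D} gives, for $k\ge2$,
\begin{equation}\label{eq:tilt}
e^{\kappa_0t}f^{*k}(t)=\gamma^k\,\EE(t-R_k)_+^{k-1}/(k-1)! ,
\end{equation}
where $y_+=\max(y,0)$. The same holds for $k=1$ if $y_+^0$ is read as the step function. The function $e^{\kappa_0t}p(t)/\psi_0^2$ decreases to $1$, and its excess over $1$ integrates to $b$. Therefore
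\begin{equation}\label{eq:sandwich}
\frac{\gamma^k}{k!}\,\EE(L-R_k)_+^k\;\le\;\frac{P_k}{P_0}\;\le\;\frac{\gamma^k}{k!}\Big[\EE(L-R_k)_+^k+kb\,\EE(L-R_k)_+^{k-1}\Big].
\end{equation}

The constant $b$ is controlled by two values of $G$. Replacing the potential in Eq.~\eqref{eq:H} by its minimum, and using the kernel of $H^{-1}$, we find
\begin{equation}\label{eq:Gbounds}
G(3)\le\frac1{\sqrt{4\eps^2+7}},\qquad G(0)\ge2e^{-2}(1+\eta^2)\int_0^\eta\frac{\cosh(2\eps y)}{(1+y^2)^{3/2}}\,dy .
\end{equation}
In terms of $G_1=G(3)-\psi_0^2/(\kappa_0+3)$, the spectral sums give
\begin{equation}\label{eq:bbound}
G(0)\le\frac{\psi_0^2}{\kappa_0}+\Big(1+\frac3{\kappa_1}\Big)G_1,\qquad b\le\frac{\kappa_1+3}{\kappa_1-\kappa_0}\,\frac{G_1}{\psi_0^2}.
\end{equation}

\subsection{Spectral sum rules}

Three exact properties of the spectrum will be enough for what follows. The first is the trace $\cT=\sum_l1/\kappa_l=(\cI1)(\infty)$. With $y=\sinh u$ and $y-\varrho=\sinh u'$,
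\begin{equation}
\cT=\int_0^\infty d\varrho\,e^{-2\eps\varrho}\int_{-\infty}^\infty dy\,\frac{\sqrt{1+(y-\varrho)^2}}{(1+y^2)^{3/2}} .
\end{equation}
An integration by parts turns the inner integral into $\int dy\,(1-\tanh u\tanh u')$. Returning to $u$ and $u'$, and integrating over $u+u'$ at fixed $s=(u-u')/2$, we obtain
\begin{equation}\label{eq:trace}
\cT=\iint_{u'<u}e^{-2\eps(\sinh u-\sinh u')}\cosh(u-u')\,du\,du'=4\int_0^\infty K_0(4\eps\sinh s)\cosh2s\,ds=\frac{\pi^2}2\big[J_1(2\eps)^2+Y_1(2\eps)^2\big].
\end{equation}
The last step is Nicholson's integral~\cite{DLMF}. A formula of the same type, with Bessel functions of order zero, gives the integrated density of states of the Dirac equation with random mass~\cite{OE}.

The second property comes from the Bloch equations. The function $\tilde F=\cos x+(\lambda/2\eps)\sin x$ satisfies $(\cL-\lambda)\tilde F=-(\lambda^2+\lambda+4\eps^2)\sin x/2\eps$. Applying $\cI$ gives
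\[
F-\tilde F=\frac{\lambda^2+\lambda+4\eps^2}{2\eps}\,(1-\lambda\cI)^{-1}\cI\sin x .
\]
At $x=\pi$ this shows that
\begin{equation}\label{eq:rule}
D(\lambda)+1=(\lambda^2+\lambda+4\eps^2)\times(\text{an entire function of }\lambda).
\end{equation}
For $\eps\le1/4$ the roots of the quadratic are $-\nu_\pm$, with $\nu_\pm=(1\pm\sqrt{1-16\eps^2})/2$. At these values $F=\tilde F$ has exactly one zero in $(0,\pi)$, so Sturm's oscillation theorem gives
\begin{equation}\label{eq:sturm}
\kappa_0<\nu_-\le\tfrac12\le\nu_+<\kappa_1 .
\end{equation}

The third property is that every $\kappa_l$ increases with $\eps$. Indeed, after the shift $u\to u+\ln(\eps/2)$ the potential is $1+(e^{-u}+\eps^2e^u/4)^2-3e^{-u}+3\eps^2e^u/4$, which increases pointwise with $\eps$.

\subsection{Strong and weak measurement limits}

Write $y_l=1/\kappa_l$ and $\xi=\sum_{l\ge1}y_l$, so that $y_0=\cT-\xi$. As $\eps\to0$, Eq.~\eqref{eq:trace} gives $\cT=1/(2\eps^2)+O(\ln\eta)$. The relation $D(-\nu_+)=-1$ reads $\prod_{l\ge1}(1-\nu_+y_l)^{-1}=\nu_+y_0-1$, so $\nu_+\xi\le\ln\cT$. Together with Eq.~\eqref{eq:sturm}, this yields
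\[
\kappa_0\sim\gamma\sim2\eps^2,\qquad \mu=O(\ln\eta).
\]
By Eq.~\eqref{eq:Gbounds}, $\kappa_0G(0)$ stays bounded away from zero. Equation~\eqref{eq:bbound} then bounds $\psi_0^2$ from below and gives $b=O(1)$. We insert these estimates in Eq.~\eqref{eq:sandwich}, using Jensen's inequality on the left and $R_k\ge0$ on the right. The result is
\begin{equation}\label{eq:zeno}
Q(z)/P_0-e^{\Lambda z}\to0,\qquad \Lambda=2\eps^2L=\omega^2\tau T,
\end{equation}
uniformly on $|z|\le1$, whenever $\eps\to0$ with $\Lambda$ bounded. For $W=1$ the same bounds give $P_0/P_2\sim T^2/(8\pi^4\tau^2)$. By contrast, Eqs.~\eqref{eq:Sk} and \eqref{eq:j0} show that the ratio $e^{S_2-S_0}$ of optimal-path weights grows at least as $\tau^{-4}$. Fluctuations thus change even the power law.

Now let $\eps\to\infty$ at fixed $W$. The potential is at least $\eps^2-5/4$, and trial functions supported on $|u|<\eps^{-1/2}$ show that $\kappa_l/\eps^2\to1$ for each fixed $l$. The passage time has mean $\cT=\pi/2\eps+O(\eps^{-3})$, by Eq.~\eqref{eq:trace}. Its variance $s^2=\sum_l\kappa_l^{-2}$ satisfies $s\kappa_0\to\infty$ and $s^2\le\cT/\kappa_0$. Consequently
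\begin{equation}
(L-2W\cT)/s\to0,\qquad \cT/s\to\infty .
\end{equation}
No single exponential time contributes a finite share of the variance, so $f^{*k}$ obeys the central limit theorem. Log-concave densities that converge in law to a continuous density converge uniformly~\cite{CS}. The remaining factor $p/G(0)$ in Eq.~\eqref{eq:Pk} is a probability density with mean at most $1/\kappa_0=o(s)$. Hence
\begin{equation}\label{eq:weak}
sP_{2W}/G(0)\to(4\pi W)^{-1/2},\qquad P_{2W\pm1}/P_{2W}\to0 .
\end{equation}

\section{Topological Transitions of the Averaged Closed Phase}

\subsection{An integer invariant on the equator}

For a diffusion on the line with continuous transition density $p_T$, the Karlin--McGregor theorem states that $\det[p_T(x_c,x'_{c'})]\ge0$ for any increasing sequences of initial and final points~\cite{KM}. Choosing all points in $x_0+\pi\mathbb Z$ shows that every minor of the Toeplitz matrix $(P_{k'-k})$ is non-negative. The $2\times2$ minors show that $P_k$ is log-concave in $k$.

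The theorem of Aissen, Edrei, Schoenberg and Whitney~\cite{AESW} describes all one-sided sequences whose Toeplitz minors are non-negative. Their generating functions are $P_0e^{cz}\prod_l(1+\beta_lz)/\prod_l(1-\beta'_lz)$, with $c\ge0$ and summable $\beta_l,\beta_l'\ge0$. Since $Q$ is entire,
\begin{equation}\label{eq:product}
Q(z)=P_0\,e^{cz}\prod_l(1+\beta_lz).
\end{equation}
The same argument with points in $x_0+2\pi\mathbb Z$ applies to the self-closing weights. Thus $Q_e(z)=\sum_{l\ge0}P_{2l}z^l$ also has only real negative zeros. They are located by
\begin{equation}
Q_e(-y^2)=\operatorname{Re}Q(iy)=|Q(iy)|\cos\alpha(y),\qquad \alpha(y)=cy+\sum_l\arctan\beta_ly ,
\end{equation}
and they are simple because $\alpha'(y)>0$. Writing $\alpha=\alpha(1)$, the averaged phase factor is
\begin{equation}\label{eq:average}
\langle e^{i\chi}\rangle=(-1)^W\,\frac{Q_e(-1)}{Q_e(1)}=(-1)^W\,\frac{|Q(i)|}{Q_e(1)}\,\cos\alpha .
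\end{equation}
The prefactor of $\cos\alpha$ never vanishes.

The characteristic function of the winding number is $\langle e^{i\vartheta n}\rangle=e^{i\vartheta W}Q_e(e^{-i\vartheta})/Q_e(1)$. It can vanish only at $\vartheta=\pi$, where it equals $\langle e^{i\chi}\rangle$. When it does not vanish, it encircles the origin an integer number of times $\mathcal W$ as $\vartheta$ runs from $0$ to $2\pi$. Counting the zeros of $Q_e$ in the unit disc gives
\begin{equation}\label{eq:index}
\mathcal W=W-\Big\lfloor\frac\alpha\pi+\frac12\Big\rfloor,\qquad \operatorname{sign}\langle e^{i\chi}\rangle=(-1)^{\mathcal W}.
\end{equation}

By Eq.~\eqref{eq:product}, $\alpha$ is the change in $\arg Q$ along the unit circle from $1$ to $i$, an arc that is free of zeros. It is therefore continuous in $\eps$. Equation~\eqref{eq:zeno} gives $\alpha\to0$ as $\eps\to0$. Equation~\eqref{eq:weak} and log-concavity give $Q(z)/P_{2W}\to z^{2W}$ on the unit circle, so $\alpha\to W\pi$ as $\eps\to\infty$.

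\emph{As the measurement is weakened, the invariant $\mathcal W$ of the full self-closing ensemble goes from $W$ to $0$ through every intermediate integer. There are at least $W$ distinct measurement strengths at which $\langle e^{i\chi}\rangle$ passes through zero and its argument jumps by $\pi$.}

The arithmetic mean $-\pi\langle n\rangle$ is continuous in $\tau$, as anticipated in Ref.~\cite{SR}. The sharp transition lies in the averaged phase factor.

For many turns the first transitions can be located explicitly. Letting $W\to\infty$ at fixed $\Lambda$, Eq.~\eqref{eq:zeno} gives
\begin{equation}
(-1)^W\langle e^{i\chi}\rangle\to\frac{\cos\Lambda}{\cosh\Lambda},\qquad\text{so that}\qquad \frac{\tau_l}{T}\sim\frac{2l-1}{8\pi W^2},\quad l=1,2,\dots
\end{equation}
The first optimal-path transition lies instead at $\tau/T\sim\eps_*/2\pi W$. The two critical values therefore differ by a factor that grows linearly with $W$.

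\subsection{The whole Bloch sphere at finite resolution}

An experiment accepts a trajectory when its final Bloch vector $\bm s(T)$ is close to $\bm s(0)$. We describe this by a continuous acceptance function $g\ge0$ of $\bm s(T)\cdot\bm s(0)$, which is positive at $1$ and vanishes near $-1$. At any latitude we define
\begin{equation}
Z(\Theta,\tau)=\EE\big[g\,e^{i\chi}\big].
\end{equation}
Solutions of Eq.~\eqref{eq:sse} depend continuously on the parameters, so $Z$ is continuous. At $\Theta=0,\pi$ the state is stationary and $Z=g(1)$. Whenever $Z(\cdot,\tau)$ has no zero, it thus has a winding number
\[
C=\frac{1}{2\pi}\big[\arg Z\big]_{\Theta=0}^{\Theta=\pi},
\]
the analogue for this ensemble of the Chern number of Refs.~\cite{Gebhart,SR}. The antiunitary map $\psi\to\sigma_x\psi^*$ exchanges $\Theta$ and $\pi-\Theta$, so $Z(\pi-\Theta,\tau)=Z(\Theta,\tau)^*$. Hence $Z(\pi/2,\tau)$ is real and
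\begin{equation}\label{eq:parity}
(-1)^C=\operatorname{sign}Z(\pi/2,\tau).
\end{equation}

For $\tau\to\infty$, Eq.~\eqref{eq:sse} gives $\EE\|\psi(T)-\psi(0)\|^2=O(T/\tau)$ uniformly in $\Theta$. Thus $Z\to g(1)$ and $C=0$.

For $\tau\to0$ we use the original time units, and all estimates are uniform in $\Theta$. The part of $\EE\bm s$ perpendicular to $\bm n$ starts at $O(\eps)$, is damped at the rate $1/2\tau$, and is fed at a rate of at most $\omega$. It therefore stays $O(\eps)$. From
\begin{equation}
da=\dot{\bm n}\cdot\bm s\,dt+(1-a^2)\,dB/\sqrt\tau
\end{equation}
we then obtain $\EE(1-a)=O(\eps)$. Since $|\dot{\bm n}\cdot\bm s|\le\omega\sqrt{2(1-a)}$, the non-negative submartingale $1-a+\int_0^t|\dot{\bm n}\cdot\bm s|\,dt'$ has mean $O(\sqrt\eps)$. Doob's inequality gives $\sup_t(1-a)\to0$ in probability.

Let $|+\rangle$ be the parallel-transported eigenvector of $A$ with eigenvalue $1$. The measurement terms in Eq.~\eqref{eq:sse} multiply $\langle+|\psi\rangle$ by real factors. Its argument therefore changes only through the motion of $|+\rangle$, at a rate of at most $(\omega/2)\sqrt{(1-a)/(1+a)}$. Hence $\chi$ tends in probability to the Berry phase of $|+\rangle$, and $Z\to g(1)e^{-i\pi W(1-\cos\Theta)}$.

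\emph{For every acceptance function, $C=-W$ for sufficiently strong measurements and $C=0$ for sufficiently weak ones.} The two regimes are necessarily separated by zeros of $Z$.

As the support of $g$ shrinks to $1$, $Z(\pi/2,\tau)/\EE g$ tends to Eq.~\eqref{eq:average}, because $x(T)$ has a continuous density modulo $4\pi$. For all sufficiently fine resolutions, $Z(\pi/2,\tau)$ therefore changes sign at least $W$ times. By Eq.~\eqref{eq:parity}, these sign changes determine the parity of $C$. Any zeros away from the equator come in mirror pairs and do not affect it.

\section{Critical Measurement Strength}

We finally set $W=1$ and bound the weights at $\eps=1/4$ and $\eps=1/3$. The only non-elementary inputs are
\begin{equation}
\cT(\eps=1/4)=10.97463,\qquad \cT(\eps=1/3)=7.03079 .
\end{equation}
These follow from Eq.~\eqref{eq:trace} with $J_1(\frac12)=0.242268$, $Y_1(\frac12)=-1.471472$, $J_1(\frac23)=0.315155$ and $Y_1(\frac23)=-1.151266$.

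For $\eps\ge1/4$, Eq.~\eqref{eq:sturm} and monotonicity give $y_l<2$ for $l\ge1$, so we may define $\zeta=\sum_{l\ge1}y_l^2/(1-y_l/2)$. Whenever $\kappa_0\le1/4$, termwise comparison gives
\begin{equation}\label{eq:elementary}
\xi+\kappa_0\sum_{l\ge1}y_l^2\le\mu\le\xi+\kappa_0\zeta,\qquad \mu_2\le\zeta,\qquad \kappa_0\xi\le\ln\frac\gamma{\kappa_0}\le\kappa_0\xi+\frac{\kappa_0^2\zeta}2 .
\end{equation}

\subsection{The winding side, $\tau/T=1/8\pi$}

At $\eps=1/4$ the quadratic in Eq.~\eqref{eq:rule} has a double root, so $D(-\frac12)=-1$ and $D'(-\frac12)=0$. These conditions read
\begin{equation}
-2\sum_{l\ge1}\ln\Big(1-\frac{y_l}2\Big)=\Gamma\equiv2\ln\Big(\frac{y_0}2-1\Big),\qquad \xi+\frac\zeta2=\Upsilon\equiv\frac{2y_0}{y_0-2}.
\end{equation}
As functions of $\xi=\cT-y_0$, $\Gamma$ decreases and $\Upsilon$ increases. The first condition gives $\xi\le\Gamma$, hence $y_0>7.9$, and in this range $\Upsilon-\xi$ decreases.

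The inequality $-2\ln(1-y/2)\le y+y^2/[4(1-y/2)]$ requires $\Gamma\le(\xi+\Upsilon)/2$. This fails at $\xi=2.25$, where $\Gamma=2.4253$ and $\Upsilon=2.59483$. Therefore
\begin{equation}\label{eq:zeta}
\xi>2.25,\qquad \zeta<0.69,\qquad y_1<0.68 ,
\end{equation}
where the last bound follows from the single term $l=1$ of $\zeta$.

We now have $\sum_{l\ge1}y_l^2\ge0.66\,\zeta$. The inequality $-2\ln(1-y/2)\ge y+y^2/4$ then requires $\Gamma\ge0.67\xi+0.33\Upsilon$. This fails at $\xi=2.32$, where $\Gamma=2.4043$ and $\Upsilon=2.6011$. Hence $\xi<2.32$ and $\zeta>0.54$, and Eq.~\eqref{eq:elementary} gives
\begin{equation}
0.1146<\kappa_0<0.1156,\qquad 2.29<\mu<2.40,\qquad \gamma<0.1519 .
\end{equation}

In Eq.~\eqref{eq:Gbounds} we use $\cosh(y/2)\ge1+y^2/8+y^4/384$. The resulting integrals are elementary, and
\[
G(0)>34e^{-2}(0.9701+0.1405+0.0158)>5.18,\qquad G_1<0.3714-0.3209\,\psi_0^2 .
\]
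Equation~\eqref{eq:bbound} becomes $5.18<8.725\,\psi_0^2+3.04\,G_1$. It yields $\psi_0^2>0.522$, $G_1<0.204$ and $b<1.29$.

With $L=4\pi$ we have $\EE(L-R_2)^2=(L-2\mu)^2+2\mu_2<65.17<8.08^2$. The upper bound in Eq.~\eqref{eq:sandwich} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:left}
P_2/P_0<0.1519^2\,\big(65.17/2+1.29\times8.08\big)<0.993 .
\end{equation}
By log-concavity the sequence $P_0,P_2,P_4,\dots$ decreases, so $Q_e(-1)>0$.

\subsection{The non-winding side, $\tau/T=1/6\pi$}

Since the eigenvalues increase with $\eps$, the bounds $\zeta<0.69$, $y_1<0.68$ and $\xi<2.32$ still hold at $\eps=1/3$. The roots in Eq.~\eqref{eq:rule} are now complex, with real part $-1/2$ and squared modulus $4/9$. At these roots $|D|^2=1$, which reads
\begin{equation}
\sum_{l\ge1}\ell(y_l)=-\ell(y_0),\qquad \ell(y)=-\ln\big(1-y+\tfrac49y^2\big).
\end{equation}
On $0\le y\le0.68$, the derivative $\ell'(y)-1=y(1-4y)/(9-9y+4y^2)$ lies between $-0.54y^2$ and $y/9$. Thus $-0.18y^3\le\ell(y)-y\le y^2/18$. Summing over $l\ge1$ and using $y(1-y/2)<0.45$, we obtain
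\begin{equation}
-0.056<-\ell(\cT-\xi)-\xi<0.039 .
\end{equation}
The middle expression decreases with $\xi$. It equals $0.050$ at $\xi=1.95$ and $-0.068$ at $\xi=2.03$. Hence $1.95<\xi<2.03$, and
\begin{equation}
0.1968<\kappa_0<0.2,\qquad \mu<2.168,\qquad 0.2888<\gamma<0.305 .
\end{equation}
With $L=3\pi$ we have $L-2\mu>5.088$. The lower bound in Eq.~\eqref{eq:sandwich} and Jensen's inequality give
\begin{equation}\label{eq:right}
P_2/P_0\ge\gamma^2(L-2\mu)^2/2>1.079 .
\end{equation}

It remains to bound the sector $n=-1$. Since $f^{*2}$ is log-concave, $f^{*4}(t)/f^{*2}(t)$ increases with $t$, and Eq.~\eqref{eq:Pk} gives $P_4/P_2\le f^{*4}(L)/f^{*2}(L)$. We have $\ln(1+1/\delta_l)\ge y_l-(\frac12-\kappa_0)y_l^2$, so
\[
\EE e^{L-R_4}\le e^{L-4\xi+1.24\zeta}<12 .
\]
Using $y_+^3\le(3/e)^3e^y<1.35\,e^y$ in Eq.~\eqref{eq:tilt}, we find
\begin{equation}
\frac{P_4}{P_2}\le\frac{\gamma^2\,\EE(L-R_4)_+^3}{6\,\EE(L-R_2)_+}<\frac{0.305^2\times1.35\times12}{6\times5.088}<0.05 .
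\end{equation}
Therefore $P_2-P_4>1.02\,P_0$. The later terms decrease, so $Q_e(-1)\le P_0-P_2+P_4<0$.

\emph{For a single turn, the averaged phase factor of the full self-closing ensemble changes sign, and its most probable winding number changes from $1$ to $0$, within the interval}
\begin{equation}\label{eq:bracket}
0.0397<\frac1{8\pi}<\frac\tau T<\frac1{6\pi}<0.0531 .
\end{equation}
The interval contains the Gaussian estimate $0.045$ of Ref.~\cite{SR}, and it lies well below the optimal-path transition of Sec.~\ref{sec:opt}. For sufficiently fine resolution, $Z(\pi/2,\tau)$ also changes sign within it.

\section{Conclusions}

We have obtained the exact distribution of the closed geometric phase of a qubit monitored along a rotating equatorial axis, for any measurement strength and any number $W$ of turns. The most likely self-closing trajectory undergoes exactly $W$ transitions. The ensemble of all self-closing trajectories carries an integer invariant of its own, which passes from $W$ to $0$ through sharp transitions at zeros of the averaged phase factor. The distinction between strong and weak measurements remains topological over the whole Bloch sphere at any finite resolution. For one turn we have bounded a critical strength with all fluctuations included, and for many turns we have found the asymptotic positions of the first transitions.

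Two questions remain open. We have not proved that $\alpha$ is monotonic in $\tau$, so additional re-entrant transitions of the ensemble are not excluded. Away from the equator we have established the two topological regimes and the parity relation of Eq.~\eqref{eq:parity}, but we have not determined the full phase distribution or the optimal trajectories. The quantities studied here require only trajectories reconstructed from the measurement record, which makes them natural targets for experiments on monitored superconducting qubits.

\end{document}
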